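\documentclass{amsart}
\usepackage{amssymb,mathabx}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\tS}{\widetilde S}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}

\title[Veech extensions: a short proof]{Extensions of lattice Veech groups:\\ a short proof of hierarchical hyperbolicity}
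\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dowdall, Durham, Leininger and Sisto proved that the $\pi_1S$--extension of a lattice Veech group is a hierarchically hyperbolic group. We give a short proof which takes place in the universal cover of a single flat surface. It produces the same hierarchy, and it includes the hyperbolicity of the maximal space.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$. A subgroup $G<\Mod(S)$ determines an extension
\[1\to\pi_1S\to\Gamma\to G\to1,\]
which is word hyperbolic exactly when $G$ is convex cocompact \cite{FM,Ham}. A lattice Veech group contains multitwists, so its extension contains $\mathbb Z^2$. Mosher asked what should replace hyperbolicity for such groups \cite[Problem 6.2]{Mos}. Dowdall, Durham, Leininger and Sisto gave the following answer \cite[Theorem 1.1]{DDLS2}, of which we give a new proof.

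\begin{theorem}\label{T:main}
If $G<\Mod(S)$ is a lattice Veech group, then $\Gamma$ is a hierarchically hyperbolic group (HHG).
\end{theorem}

\subsection{The hierarchy}
The group $\Gamma$ acts by affine maps on the universal cover $\tS$ of the flat surface defining $G$. The saddle connections of $\tS$ in any one direction form a disjoint union of trees, called \emph{spines}, which are separated by flat strips. The spines in that direction are the vertices of the Bass--Serre tree dual to the strips. Let $\V$ be the set of all spines, and write $v\sim w$ if $v$ and $w$ are adjacent in one of these Bass--Serre trees. The stabilizers of spines are the \emph{vertex subgroups} of $\Gamma$. We prove the precise form of the theorem, \cite[Theorem 1.4]{DDLS2}.

\begin{theorem}\label{T:full}
The group $\Gamma$ has an HHG structure whose index set is $\{\hat E\}\cup\{v^{qt},v^{ql}:v\in\V\}$, with the following properties.
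\begin{enumerate}
\item The domain $\hat E$ is maximal. Its hyperbolic space is quasi-isometric to the Cayley graph of $\Gamma$ with the cosets of $\Upsilon_1,\dots,\Upsilon_k$ coned off, where the $\Upsilon_i$ represent the conjugacy classes of vertex subgroups.
\item Each $\C(v^{qt})$ is an unbounded quasi-tree, and each $\C(v^{ql})$ is a quasi-line.
\item We have $v^{qt}\perp v^{ql}$. If $v\sim w$, then $w^{ql}\perp v^{ql}$ and $w^{ql}\nest v^{qt}$. All remaining pairs of distinct non-maximal domains are transverse.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}
The original proof occupies two papers. The first \cite{DDLS1} builds a four-dimensional bundle over the Teichm\"uller disk and shows that a collapsed version of it is hyperbolic. The second \cite{DDLS2} constructs quasi-lines from quasimorphisms, following \cite{HRSS}, studies projections in the bundle, and assembles a complex satisfying the combinatorial criterion of \cite{BHMS}. Bongiovanni \cite{Bon} extended this argument to finitely generated Veech groups, and Mangioni \cite{Mang} placed its last step in a general framework. More recently, Dowdall, Durham, Leininger, Russell and Sisto \cite{DDLRS} treated all parabolically geometrically finite groups with cyclic peripherals. They prove a combination theorem for graph bundles modelled on \cite{MS}, verify its hypotheses in the curve graph of the punctured surface, and combine the result with the graph manifold structures of \cite{HRSS}.

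We use none of these results. Besides elementary CAT(0) geometry, we quote only Veech's theorem on periodic directions and the criteria of Bowditch and Manning for hyperbolic graphs and quasi-trees. We do not recover the greater generality of \cite{Bon,DDLRS}, and we do not revisit the quasi-isometric rigidity that \cite{DDLS2} deduces from the hierarchy.

Several ideas are borrowed. Spines, and the plan of guessing geodesics from flat geodesics and comparing them across fans of triangles, come from \cite{DDLS1}. Lemma~\ref{L:bridge} is a version of the bridge lemma of \cite{DDLS2}. Making quasi-lines out of quasimorphisms is an idea from \cite{ABO,HRSS}, and our quasimorphism is a weighted count in the manner of Brooks \cite{Bro}. Relatives of our graph of directions appear in work of Nguyen \cite{Ngu} and of Disarlo--Pan--Randecker--Tang \cite{DPRT}. The language of markings and cutting follows Masur--Minsky \cite{MM}.

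\subsection{Outline and proofs}
Everything is read off from geodesics between cone points of $\tS$, which are invariant under affine maps. No bundle is needed. In \S\ref{S:setup} we define $\hat E$ as a graph with vertex set $\V$. In \S\ref{S:hyp} we prove that it is hyperbolic. At each cone point we record the directions that no path between two given directions can avoid. These sets form slim triangles for a formal reason, and one angle comparison relates the sets at different cone points.

In \S\ref{S:proj} we define the other hyperbolic spaces explicitly. The projection to the spaces of a spine records where, and with what slope, a geodesic enters that spine. With this description the axioms can be checked directly, which we do in \S\ref{S:HHG}.

\section{Setup: the flat surface and its graphs}\label{S:setup}

Throughout, \emph{bounded} and \emph{close} refer to constants depending only on the flat surface, the group $G$, and the graph $\M$ fixed in \S\ref{S:markings}. We write $A\approx B$ if $|A-B|$ is bounded, and $N_r$ for closed $r$--neighborhoods.

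\subsection{Flat metrics and Veech groups}
Fix a nonzero holomorphic quadratic differential on $S$, and a group $G$ of orientation-preserving affine homeomorphisms of the resulting flat surface. The derivative $G\to\mathrm{PSL}_2\R$ has finite kernel, and our hypothesis is that its image is a lattice. The extension $\Gamma$ is the group of all lifts of elements of $G$ to $\tS$. It is finitely generated.

The space $\tS$ is a CAT(0) plane. Its set of cone points is denoted $\Sigma$, and each cone angle is $k\pi$ with $k\ge3$. A straight segment has a direction in $\RP$ and a holonomy vector defined up to sign, and $\pi_1S$ preserves both. For $x,y\in\Sigma$, the geodesic $[x,y]$ is the unique concatenation of saddle connections from $x$ to $y$ making angles at least $\pi$ on both sides. We call these saddle connections its \emph{edges}, and their endpoints its \emph{vertices}. The angle condition survives a linear change of the flat charts, so $\Gamma$ preserves geodesics. By uniqueness, two geodesics meet in a connected set, and a saddle connection with both endpoints on $[x,y]$ is an edge of $[x,y]$.

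Let $\CP\subset\RP$ be the set of directions of saddle connections.

\begin{theorem}[Veech \cite{Vee}; see also \cite{MT}]\label{T:Veech}
The set $\CP/G$ is finite. Each $\alpha\in\CP$ is fixed by an element of $G$ with parabolic derivative, and the saddle connections in direction $\alpha$ cut $S$ into finitely many flat cylinders.
\end{theorem}

\subsection{Spines, lines and slopes}
A \emph{spine} in direction $\alpha\in\CP$ is a component of the union of all saddle connections of $\tS$ in direction $\alpha$. Each $x\in\Sigma$ lies on exactly one such spine, denoted $x_\alpha$, and every ray leaving $x$ in direction $\alpha$ starts along it. Distinct edges of a spine make angles at least $\pi$, so spines are convex, locally finite trees. Two distinct spines meet in at most one point.

The spines in direction $\alpha$ cut $\tS$ into flat strips, and the dual graph is a tree $T_\alpha$. If $v\sim w$ in $T_\alpha$, the strip between them has boundary lines $\ell(v,w)\subset v$ and $\ell(w,v)\subset w$. The $\ell(v,w)$ with $w\sim v$ are the \emph{lines of $v$}. They cover $v$, and each bounds one component of $\tS\smallsetminus v$. Since cone angles exceed $2\pi$, two consecutive edges of $v$ lie along at most one strip. Hence \emph{distinct lines of $v$ share at most one edge}.

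Let $\pm e_\alpha$ be the holonomy of a shortest saddle connection in direction $\alpha$. The assignment $\alpha\mapsto\pm e_\alpha$ is $G$--equivariant, so $i(\alpha,\beta)=|e_\alpha\wedge e_\beta|$ is $G$--invariant. For each $\alpha$, fix linear coordinates of determinant $1$ in which $e_\alpha=(1,0)$. We use them to measure lengths in spines of direction $\alpha$, heights of strips of direction $\alpha$, and the \emph{slope} $s_\alpha([X:Y])=X/Y$ of any other direction. Lengths, heights and differences of slopes are $G$--invariant. For $\beta,\beta'\in\CP\smallsetminus\{\alpha\}$ we have
\begin{equation}\label{E:slope}
|s_\alpha(\beta)-s_\alpha(\beta')|=\frac{i(\beta,\beta')}{i(\alpha,\beta)\,i(\alpha,\beta')}.
\end{equation}
By Theorem~\ref{T:Veech} there is $M\geq1$ such that all edges of spines have length in $[1,M]$, all strips have height in $[1/M,M]$, and each $s_\alpha$ is translated by some element of $G$ by a nonzero amount at most $M$. A saddle connection in direction $\beta\ne\alpha$ crosses a strip of direction $\alpha$, so $i(\alpha,\beta)\ge1/M$.

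\subsection{Triangles}
A \emph{triangle} is a Euclidean triangle in $\tS$ whose vertices are cone points and which contains no other cone point. The next two facts are known (compare \cite{DDLS1,DRT}); we include their proofs.

\begin{lemma}\label{L:area}
Every triangle has area at most that of $S$.
\end{lemma}

\begin{proof}
Suppose that the interiors of $\tau$ and $g\tau$ overlap, with $1\ne g\in\pi_1S$. Develop both into the plane, starting from a common interior point. By convexity they agree over the whole intersection of their images, and $g$ takes the form $\zeta\mapsto\pm\zeta+t$. If the sign is negative, the intersection contains $t/2$, so $g$ has a fixed point. If it is positive, then $t\neq0$. Of two distinct overlapping translates of a planar triangle, one contains a vertex of the other as a non-vertex point, and this would be an extra cone point. Both are impossible, so the interior of $\tau$ embeds in $S$.
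\end{proof}

\begin{lemma}\label{L:disk}
Let $x,y,z\in\Sigma$. Unless $[x,y]\cup[y,z]\cup[z,x]$ is a (possibly degenerate) tripod, deleting the common initial segments at $x$, $y$ and $z$ leaves the boundary of a disk $\Delta$. This disk is tiled by triangles whose vertices lie on $\partial\Delta$.
\end{lemma}

\begin{proof}
The sides meet pairwise in connected sets, so what remains is a Jordan curve. The disk it bounds has three corners with positive angles, and its other boundary angles are at least $\pi$. By Gauss--Bonnet, the corner angles and the excesses $\theta-2\pi$ of the interior cone points add up to at most $\pi$. Each excess is at least $\pi$, so there are no interior cone points.

Cut $\Delta$ along a maximal family of saddle connections with disjoint interiors. By Gauss--Bonnet, each piece has at least three angles less than $\pi$; choose three. If the piece had a fourth vertex, the shortest path in it from that vertex to the opposite chosen corner could not follow the boundary. It would then contain a new saddle connection. So every piece is a triangle.
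\end{proof}

\subsection{The graph of directions}
Let $\F$ be the graph with vertex set $\CP$ in which distinct $\alpha,\beta$ are joined when $i(\alpha,\beta)\le B$, where $B$ is twice the area of $S$.

\begin{lemma}\label{L:F}
The graph $\F$ has the following properties.
\begin{enumerate}
\item The directions of the sides of a triangle are pairwise adjacent.
\item Every closed interval of length $M$ contains $s_\alpha(\beta)$ for at least one, and only finitely many, neighbors $\beta$ of $\alpha$. The action of $G$ on the edges has finitely many orbits and finite stabilizers.
\item Let $\alpha,\alpha'$ be adjacent, and let $\beta,\beta'\in\CP$ lie one in each of the two closed arcs of $\RP$ that they bound. Then every path from $\beta$ to $\beta'$ passes within $1$ of $\alpha$ or $\alpha'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Lemma~\ref{L:area}.

(2) A triangle inside a strip gives one neighbor of $\alpha$, and the parabolic translates it into any interval of length $M$. For neighbors $\beta$ with slope in a given interval, the length of $e_\beta$ has an upper bound, so there are finitely many of them. As $\CP/G$ is finite, there are finitely many orbits of edges. An element fixing $\alpha$ and $\beta$ preserves $\pm e_\alpha$ and $\pm e_\beta$, so stabilizers are finite.

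(3) A path avoiding $\alpha$ and $\alpha'$ has an edge $\{\gamma,\gamma'\}$ with $s_\alpha(\alpha')$ between $s_\alpha(\gamma)$ and $s_\alpha(\gamma')$. Then \eqref{E:slope} gives Ptolemy's relation
\[i(\alpha,\gamma)\,i(\alpha',\gamma')+i(\alpha,\gamma')\,i(\alpha',\gamma)=i(\alpha,\alpha')\,i(\gamma,\gamma')\le B^2.\]
So $i(\alpha,\gamma)\le B$ or $i(\alpha',\gamma')\le B$.
\end{proof}

\subsection{Flags, markings and the graph $\hat E$}\label{S:markings}
A \emph{flag at $x$} is a pair $a=(x,\alpha)\in\Sigma\times\CP$; we also call it a flag \emph{of} the spine $x_\alpha$. For distinct $z,x\in\Sigma$, let $\delta_zx\in\CP$ be the direction of the first edge of $[z,x]$. For a flag $a=(x,\alpha)$, put $\delta_za=\delta_zx$ if $z\ne x$, and $\delta_xa=\alpha$.

A \emph{marking at $x$} is a pair of flags $\{(x,\alpha),(x,\beta)\}$ with $\alpha,\beta$ adjacent in $\F$. Its \emph{spines} are $x_\alpha$ and $x_\beta$. By Lemma~\ref{L:F}(2), $\Gamma$ acts on markings with finitely many orbits and finite stabilizers. So we may fix a connected, locally finite graph $\M$, with the markings as vertices, on which $\Gamma$ acts properly and cocompactly. This is our model for $\Gamma$.

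Finally, $\hat E$ is the graph with vertex set $\V$ in which $v$ and $w$ are joined if they are the two spines of a marking, or if $v\sim w$. It has finitely many $\Gamma$--orbits of edges. For each $z\in\Sigma$, the map $\gamma\mapsto z_\gamma$ sends edges of $\F$ to edges of $\hat E$.

\section{Hyperbolicity of $\hat E$}\label{S:hyp}

We guess the geodesics of $\hat E$ and apply the following criterion.

\begin{theorem}[Bowditch {\cite[Proposition 3.1]{Bow}}]\label{T:guess}
Suppose that to each pair of vertices $u,u'$ of a connected graph is assigned a connected subgraph $\mathcal L(u,u')$ containing them. Suppose that for some $h$ we always have $\mathcal L(u,u')\subset N_h(\mathcal L(u,u'')\cup\mathcal L(u'',u'))$, and that $\diam\,\mathcal L(u,u')\le h$ whenever $d(u,u')\le1$. Then the graph is hyperbolic, and $\mathcal L(u,u')$ is at uniformly bounded Hausdorff distance from every geodesic joining $u$ to $u'$.
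\end{theorem}

\subsection{Unavoidable directions}
For $\alpha,\beta\in\CP$, define
\[I(\alpha,\beta)=\{\gamma\in\CP:\text{every path in $\F$ from $\alpha$ to $\beta$ passes within $2$ of $\gamma$}\}.\]
Concatenating paths shows that, for every $\gamma\in\CP$,
\begin{equation}\label{E:I}
I(\alpha,\beta)\subset I(\alpha,\gamma)\cup I(\gamma,\beta).
\end{equation}

\begin{lemma}[Fan lemma]\label{L:fan}
Let $x,y,z\in\Sigma$ with $z\notin[x,y]$.
\begin{enumerate}
\item If $z$ and an edge of $[x,y]$ span a triangle, then the directions of its three sides lie in $I(\delta_zx,\delta_zy)$.
\item If $\delta_zx\ne\delta_zy$, there are triangles $zp_{j-1}p_j$, for $1\le j\le m$, such that $[z,p_0]$ and $[z,p_m]$ are the first edges of $[z,x]$ and $[z,y]$, and $p_1,\dots,p_{m-1}\in[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the triangle be $\tau=zpp'$, where $x,p,p',y$ occur in this order. Let $\alpha,\gamma,\gamma'$ be the directions of $[p,p']$, $[z,p]$, $[z,p']$. Change the charts linearly so that $\tau$ is equilateral. If $x\ne p$, then $\angle_p(x,z)\ge2\pi/3$, because $[x,p']$ is a geodesic through $p$. Angle sums in a CAT(0) space are at most $\pi$, so $\angle_z(x,p)\le\pi/3$. This also holds if $x=p$.

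The geodesic $[z,x]$ does not turn from $[z,p]$ towards $\tau$. Otherwise it would meet $[p,p']$ at a point $t\ne p$ and continue along $[t,p]$, making an angle less than $\pi$ at $t$. Hence $\delta_zx$ lies in the closed arc from $\gamma$ to $\alpha$ that misses $\gamma'$. Likewise $\delta_zy$ lies in the closed arc from $\gamma'$ to $\alpha$ that misses $\gamma$. By Lemma~\ref{L:F}(3), every path from $\delta_zx$ to $\delta_zy$ passes within $1$ of $\alpha$ or $\gamma$, and so within $2$ of all three directions.

(2) The point $z$ is a corner of the disk of Lemma~\ref{L:disk}. Take the tiles at $z$, in order. For $0<j<m$, the saddle connection $[z,p_j]$ is not an edge of $[z,x]$ or $[z,y]$, so $p_j$ lies on neither of them. Thus $p_j\in[x,y]$.
\end{proof}

\begin{corollary}\label{C:path}
The set $I(\alpha,\beta)$ contains a path from $\alpha$ to $\beta$.
\end{corollary}

\begin{proof}
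We may assume $\alpha\ne\beta$. Choose saddle connections $[z,x]$ and $[z,y]$ in these directions making an angle less than $\pi$. In Lemma~\ref{L:fan}(2) we then have $p_0=x$ and $p_m=y$, so (1) applies to every triangle of the fan. The directions $\delta_zp_j$ form the path.
\end{proof}

\subsection{Slim triangles}
For flags $a,b$ at $x,y$, and any $z\in\Sigma$, define subsets of $\hat E$ by
\[L_z(a,b)=\{z_\gamma:\gamma\in I(\delta_za,\delta_zb)\},\qquad L(a,b)=\bigcup_{z\in[x,y]\cap\Sigma}L_z(a,b).\]
The set $L(a,b)$ contains the spine of every edge of $[x,y]$. By Corollary~\ref{C:path}, it contains a path from the spine of $a$ to the spine of $b$, and it lies within $2$ of that path. In particular, $\hat E$ is connected.

\begin{lemma}\label{L:near}
For every $z\in\Sigma$, either $L_z(a,b)\subset N_4(L(a,b))$ or $d_\F(\delta_za,\delta_zb)\le2$.
\end{lemma}

\begin{proof}
Assume that $z\notin[x,y]$ and that the distance is at least $3$. The fan of Lemma~\ref{L:fan}(2) gives a path $\gamma_j=\delta_zp_j$ from $\delta_za$ to $\delta_zb$, so $m\ge3$. For $0<j<m$, the spine $z_{\gamma_j}$ passes through $p_j$. There it forms a marking with the spine of an edge of $[p_1,p_{m-1}]\subset[x,y]$. So the whole path $(z_{\gamma_j})$ lies within $2$ of $L(a,b)$, and $L_z(a,b)$ lies within $2$ of this path.
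\end{proof}

\begin{lemma}\label{L:slim}
For all flags $a,b,c$ we have $L(a,b)\subset N_{16}(L(a,c)\cup L(c,b))$.
\end{lemma}

\begin{proof}
Let the flags be at $x,y,z$, and put $L'=L(a,c)\cup L(c,b)$. Call $p\in\Sigma$ \emph{good} if at least one of $L_p(a,c)$ and $L_p(c,b)$ lies in $N_4(L')$. All vertices of $[x,z]$ and $[z,y]$ are good. Both of these sets contain the spine $p_{\delta_pc}$, and by Lemma~\ref{L:near} each lies within $4$ of $L'$ or within $4$ of that spine. So \eqref{E:I} gives
\begin{equation}\label{E:good}
L_p(a,b)\subset N_8(L')\quad\text{for every good }p.
\end{equation}

Now let $p$ be a vertex of $[x,y]$ that is not good. Then $d_\F(\delta_pa,\delta_pb)\le4$ by Lemma~\ref{L:near}, and $p$ is not on $[x,z]\cup[z,y]$. So an edge $\sigma$ of $[x,y]$ at $p$ lies on the boundary of the disk of Lemma~\ref{L:disk}. Let $\alpha$ be the direction of $\sigma$, and $r$ the third vertex of the tile containing $\sigma$. Then $r\notin[x,y]$, so $r$ lies on one of the other two sides and is good. By Lemma~\ref{L:fan}(1) and \eqref{E:good}, we have $r_\alpha\in L_r(a,b)\subset N_8(L')$. The spine of $[p,r]$ is adjacent to both $r_\alpha$ and $p_\alpha$, and $L_p(a,b)$ lies within $6$ of $p_\alpha$. Hence $L_p(a,b)\subset N_{16}(L')$.
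\end{proof}

\begin{proposition}\label{P:hyp}
The graph $\hat E$ is hyperbolic. There is $R$ such that each $L(a,b)$ lies within $R$ of every geodesic joining the spines of $a$ and $b$.
\end{proposition}

\begin{proof}
Let $\mathcal L(u,u')$ be the subgraph spanned by the $2$--neighborhood of the union of all $L(a,b)$, where $a$ is a flag of $u$ and $b$ is a flag of $u'$. It is connected, and Lemma~\ref{L:slim} gives the first hypothesis of Theorem~\ref{T:guess}.

If $a,b$ have the same spine or form a marking, then $L(a,b)$ lies within $3$ of the spine of $a$. Whenever $d(u,u')\le1$, any flag of $u$ is joined to any flag of $u'$ by at most five steps of these two kinds. (If $u\sim u'$, cross the strip along a side of a triangle contained in it.) Applying Lemma~\ref{L:slim} four times gives the second hypothesis.
\end{proof}

\section{Projections and vertex spaces}\label{S:proj}

In this section $v$ is a spine with direction $\alpha$. We construct $\C(v^{qt})$ and $\C(v^{ql})$ and the projections to them. All that is needed later is collected in Lemma~\ref{L:tree}, Lemma~\ref{L:bridge}, Lemma~\ref{L:miss} and Proposition~\ref{P:proj}.

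\subsection{The quasi-trees}
Let $\C(v^{qt})$ be the graph with vertex set $v\cap\Sigma$ in which two vertices are joined if they lie on a common line of $v$.

\begin{lemma}\label{L:tree}
The graph $\C(v^{qt})$ is an unbounded quasi-tree. Let $p=p_0,\dots,p_n=p'$ be a geodesic in it, and let $\ell_j$ be a line containing $p_{j-1}$ and $p_j$. Then $\ell_1,\dots,\ell_n$ cover $[p,p']$, and they include every line that shares at least four edges with $[p,p']$.
\end{lemma}

\begin{proof}
Since $v$ is a tree, the lines used by any path from $p$ to $p'$ cover $[p,p']$. So every such path passes within $1$ of every vertex of $[p,p']$. These vertices form a path within $1$ of the given geodesic, so one of them is within $3$ of its midpoint. Thus every path from $p$ to $p'$ passes within $4$ of that midpoint. By Manning's bottleneck criterion \cite[Theorem 4.6]{Man}, this property makes $\C(v^{qt})$ a quasi-tree. A ray in $v$ that turns alternately leftmost and rightmost shares at most two edges with each line, so $\C(v^{qt})$ is unbounded.

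Suppose that a line $\ell$ shares four edges with $[p,p']$ and is none of the $\ell_j$. Then it meets four different $\ell_j$, hence $\ell_j$ and $\ell_k$ with $k\ge j+3$. This gives $d(p_{j-1},p_k)\le3$, a contradiction.
\end{proof}

\subsection{The quasi-lines}
Let $e,e'$ be consecutive edges of an oriented geodesic in $v$. If they lie along a common strip, of height $h$, give the pair the weight $\pm(|e|+|e'|)/2h$, with the positive sign when the strip is on the left. Otherwise give it weight $0$. Weights have absolute value at most $M^2$. Let $\omega(p,p')$ be the sum of the weights along $[p,p']$. It is antisymmetric, and
\[|\omega(p,p')+\omega(p',p'')-\omega(p,p'')|\le3M^2,\]
since all weights cancel except those at the center of the tripod.

On the set $Q_v=(v\cap\Sigma)\times(\RP\smallsetminus\{\alpha\})$ define
\[\tw\big((p,\beta),(p',\beta')\big)=s_\alpha(\beta')-s_\alpha(\beta)+\omega(p,p').\]
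Let $\C(v^{ql})$ be the graph with vertex set $Q_v$ in which $\xi,\xi'$ are joined when $|\tw(\xi,\xi')|\le3M^2+1$. This construction is $\Gamma$--equivariant.

Fix $\xi_0\in Q_v$ and put $\lambda_v=\tw(\xi_0,\cdot)$. This function is onto $\R$. Distinct vertices whose values differ by at most $1$ are adjacent, and the values at adjacent vertices differ by at most $6M^2+1$. So \emph{$\lambda_v\colon\C(v^{ql})\to\R$ is a quasi-isometry with uniform constants}.

The weights were chosen to make the following true.

\begin{lemma}\label{L:rung}
Let $w\sim v$, and let $h$ be the height of the strip between them. There is an affine function $\phi_v\colon\ell(w,v)\to\R$, with derivative $\pm1/h$, such that $\lambda_v(p,\dir[p,t])\approx\phi_v(t)$ for all vertices $p\in\ell(v,w)$ and all points $t\in\ell(w,v)$.
\end{lemma}

\begin{proof}
Write the strip as $\R\times[0,h]$, with a vertex $o\in\ell(v,w)$ at the origin. If $p=(X,0)$ and $t=(X',h)$, then $\omega(o,p)\approx X/h$ and $s_\alpha(\dir[p,t])=(X'-X)/h$. The sum is $\approx X'/h$.
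\end{proof}

\subsection{Entrances and bridges}
The set of \emph{entrances} of a flag $a$ into $v$ is
\[\Pi_v(a)=\{(p,\delta_pa):p\in v\cap\Sigma,\ \delta_pa\neq\alpha\}\subset Q_v.\]
We let $\pi_{v^{ql}}(a)=\Pi_v(a)$, and we let $\pi_{v^{qt}}(a)$ be its set of first coordinates. The projection of a marking or a spine is the union of the projections of its flags. We write $d_U(A,A')=\diam(\pi_U(A)\cup\pi_U(A'))$.

Let $a$ be a flag at $x$. If $a$ is a flag of $v$, then $\Pi_v(a)$ is empty. If $x\in v$ but $a$ is not a flag of $v$, then $\Pi_v(a)=\{a\}$. If $x\notin v$, then $\Pi_v(a)$ is nonempty and depends only on $x$, and we write $x$ in place of $a$. The following is immediate from the definition.
\begin{enumerate}
\item[(E)] Let $a,b$ be flags at $x,y$ that are not flags of $v$, and suppose that $[x,y]$ has a vertex on $v$. Write $[x,y]\cap v=[p,p']$, with $p$ nearer to $x$. Then $(p,\delta_pa)\in\Pi_v(a)$ and $(p',\delta_{p'}b)\in\Pi_v(b)$.
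\end{enumerate}

The \emph{shadow} $F_v(x)$ of $x\in\Sigma$ is $\{x\}$ if $x\in v$, and otherwise is the line of $v$ bounding the component of $\tS\smallsetminus v$ that contains $x$. A path from $x$ first meets $v$ in $F_v(x)$, so $\pi_{v^{qt}}(a)\subset F_v(x)$. For $w\sim v$, we have $F_v(x)=\ell(v,w)$ if and only if $F_w(x)\ne\ell(w,v)$.

\begin{lemma}[Bridge lemma]\label{L:bridge}
Suppose $F_v(x)=\ell(v,w)$. Let $f\in F_w(x)$, and let $t$ be the point of $\ell(w,v)$ nearest to $f$ in the tree $w$.
\begin{enumerate}
\item Let $m\in v$ be any point with $[m,x]\cap v=\{m\}$, and let $\beta$ be the initial direction of $[m,x]$. Let $p=m$ if $m\in\Sigma$, and otherwise let $p$ be an endpoint of the edge containing $m$. Then $\lambda_v(p,\beta)\approx\phi_v(t)$. In particular, $\lambda_v\approx\phi_v(t)$ on $\Pi_v(x)$.
\item Suppose also that $F_v(y)=\ell(v,w)$ and $f'\in F_w(y)$. Then $d_{v^{ql}}(x,y)$ agrees, up to bounded multiplicative and additive error, with the number of edges of $\ell(w,v)$ contained in $[f,f']$.
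\end{enumerate}
\end{lemma}

\begin{proof}
The geodesic $[m,x]$ crosses the strip in a straight segment ending at some $t'\in\ell(w,v)$. It cannot continue along $\ell(w,v)$, as it would make an angle less than $\pi$. So $[m,x]\cap w$ is a segment from $t'$ to a point of $F_w(x)$, and it meets $\ell(w,v)$ only at $t'$. Thus $t'$ lies in the nearest-point projection of $F_w(x)$ to $\ell(w,v)$. Since $F_w(x)$ is a point or a different line, this projection is a point or an edge, and so $t'$ is within $M$ of $t$. The slopes of $[m,t']$ and $[p,t']$ differ by at most $M^2$. Now (1) follows from Lemma~\ref{L:rung}.

Part (2) follows from (1), because in a tree the distance between the projections of $f$ and $f'$ to a line is the length of the part of $[f,f']$ on that line.
\end{proof}

In particular, each flag has projections of bounded diameter.

\begin{lemma}\label{L:miss}
Suppose that no vertex of $[x,y]$ lies on $v$. Then $d_{v^{qt}}(x,y)\le2$. Also, $d_{v^{ql}}(x,y)$ is at most a bounded multiple of $k+1$, where $k$ is the number of edges of $[x,y]$ on lines $\ell(w,v)$ with $w\sim v$.
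\end{lemma}

\begin{proof}
If $[x,y]$ meets $v$, it crosses an edge of $v$ at a single interior point $m$, in some direction $\beta$. An endpoint $p$ of this edge lies on both $F_v(x)$ and $F_v(y)$. By Lemma~\ref{L:bridge}(1), both $\Pi_v(x)$ and $\Pi_v(y)$ are close to $(p,\beta)$.

Otherwise $F_v(x)=F_v(y)=\ell(v,w)$ for some $w$, which gives the first bound. For the second, apply Lemma~\ref{L:bridge}(2). If $F_w(x)=F_w(y)$, take $f=f'$. If not, then $[x,y]$ meets $w$, and we take $[f,f']=[x,y]\cap w$.
\end{proof}

\subsection{Properties of the projections}
We say that a spine $u$ \emph{cuts} $v^{qt}$ if $u\ne v$, and that it \emph{cuts} $v^{ql}$ if $u\ne v$ and $u\not\sim v$. A marking at $p$ is \emph{near} a spine $u$ if $u$ is one of its spines, or if $p\in\ell(u',u)$ for one of its spines $u'\sim u$.

\begin{proposition}\label{P:proj}
Let $U$ be $v^{qt}$ or $v^{ql}$.
\begin{enumerate}
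\item The projection $\pi_U$ sends markings to nonempty bounded sets, and it is uniformly coarsely Lipschitz on $\M$.
\item If $u$ cuts $U$, then $\pi_U(u)$ is nonempty and bounded.
\item A marking $\mu$ near $u$ is close in $\M$ to a marking having $u$ as a spine. If $u$ cuts $U$, then $d_U(\mu,u)$ is bounded.
\item If $u,u'$ are joined by an edge of $\hat E$ and both cut $U$, then $d_U(u,u')$ is bounded.
\item If some geodesic of $\hat E$ from $u$ to $u'$ misses $N_{R+1}(v)$, then $d_U(u,u')$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $a$ and $b$ are flags at $x$ and $y$.

(1) At most one flag of a marking is a flag of $v$, so the projection is nonempty. Since $\M/\Gamma$ is finite, it suffices to fix $a,b$ and to bound $d_U(a,b)$ independently of $v$, when neither is a flag of $v$. If $[x,y]$ has no vertex on $v$, use Lemma~\ref{L:miss}. Otherwise use (E). The number of edges of $[x,y]$ controls both $d_{v^{qt}}(p,p')$ and $\omega(p,p')$. The directions $\delta_pa$ and $\delta_{p'}b$ come from a finite set depending only on $a$ and $b$, and by \eqref{E:slope} their slopes differ by at most $M^2\,i(\delta_pa,\delta_{p'}b)$.

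(2) Let $a,b$ be flags of $u$, so that $[x,y]\subset u$. If $[x,y]$ has a vertex $p$ on $v$, then $(p,\delta_pa)=(p,\delta_pb)$ is an entrance of both. Otherwise Lemma~\ref{L:miss} applies, with $k=0$ if $U=v^{ql}$.

(3) Each marking is near finitely many spines, so there are finitely many $\Gamma$--orbits of such pairs $(\mu,u)$. This gives the first claim. The second then follows from (1) and (2).

(4) Some marking is near both $u$ and $u'$, so this follows from (3).

(5) Let $a,b$ be flags of $u,u'$. By Proposition~\ref{P:hyp}, $L(a,b)$ misses $N_1(v)$. So no edge of $[x,y]$ lies in $v$ or in a spine $w\sim v$. By Lemma~\ref{L:miss} and (E), we may assume that $[x,y]\cap v$ is a single vertex $p$, and it remains to compare the slopes of $\delta_pa$ and $\delta_pb$. If they differed by more than $M$, Lemma~\ref{L:F}(2) would give a neighbor of $\alpha$ with slope between them. Then $\alpha\in I(\delta_pa,\delta_pb)$ by Lemma~\ref{L:F}(3), so $v=p_\alpha\in L(a,b)$, a contradiction.
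\end{proof}

\section{Hierarchical hyperbolicity of $\Gamma$}\label{S:HHG}

\subsection{Basic definitions}
We use the axioms of \cite[Definition 1.1]{BHS}, in the form without downward projections given in \cite[Proposition 1.11]{BHS}.

\begin{definition}\label{D:HHS}
A \emph{hierarchically hyperbolic structure} on a quasigeodesic space $\mathcal X$ consists of a constant $K$, a set $\mathfrak S$ of \emph{domains}, and $K$--hyperbolic spaces $\C(U)$, for $U\in\mathfrak S$, satisfying the following.
\begin{enumerate}
\item \emph{Projections.} There are $K$--coarsely Lipschitz, $K$--coarsely surjective maps $\pi_U$ from $\mathcal X$ to nonempty subsets of $\C(U)$ of diameter at most $K$.
\item \emph{Relations.} There is a partial order $\nest$, with a unique maximal element and chains of length at most $K$. There is a symmetric relation $\perp$, holding only between incomparable domains, such that $U\nest V\perp W$ implies $U\perp W$. Incomparable domains that are not orthogonal are \emph{transverse}, written $\pitchfork$. If $V\propnest W$ or $V\pitchfork W$, there is a nonempty set $\rho^V_W\subset\C(W)$ of diameter at most $K$.
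\item \emph{Containers.} If $U\nest W$ and some domain nested in $W$ is orthogonal to $U$, then all such domains are nested in a single $W'\propnest W$.
\item \emph{Consistency.} If $V\pitchfork W$, then $\min\{d_V(\mu,\rho^W_V),d_W(\mu,\rho^V_W)\}\le K$ for all $\mu\in\mathcal X$. If $U\propnest V$, then $d_W(\rho^U_W,\rho^V_W)\le K$ whenever both sets are defined.
\item \emph{Bounded geodesic image.} If $V\propnest W$ and $d_V(\mu,\nu)>K$, then every geodesic from $\pi_W(\mu)$ to $\pi_W(\nu)$ passes within $K$ of $\rho^V_W$.
\item \emph{Large links.} Given $W,\mu,\nu$, put $N=Kd_W(\mu,\nu)+K$. There are at most $N$ domains $V_j\propnest W$, with $d_W(\mu,\rho^{V_j}_W)\le N$, such that every $U\propnest W$ with $d_U(\mu,\nu)>K$ is nested in some $V_j$.
\item \emph{Partial realization.} Given pairwise orthogonal $V_j$ and points $\xi_j\in\C(V_j)$, there is $\mu$ with $d_{V_j}(\mu,\xi_j)\le K$, and with $d_W(\mu,\rho^{V_j}_W)\le K$ whenever this is defined.
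\item \emph{Uniqueness.} For each $\kappa$ there is $\theta$ such that $d_{\mathcal X}(\mu,\nu)\le\theta$ whenever $d_U(\mu,\nu)\le\kappa$ for all $U$.
\end{enumerate}
A finitely generated group is an \emph{HHG} if it acts properly and coboundedly on such an $\mathcal X$, and acts on $\mathfrak S$ with finitely many orbits, preserving the relations, through compatible isometries $\C(U)\to\C(gU)$ for which the $\pi_U$ and $\rho^V_W$ are equivariant.
\end{definition}

\subsection{The structure}
Let $\mathcal X$ be the vertex set of $\M$, and take the domains and relations listed in Theorem~\ref{T:full}. Put $\C(\hat E)=\hat E$. Let $\pi_{\hat E}$ send a spine to itself and a marking to its two spines, and declare that every spine cuts $\hat E$. Parts (1)--(4) of Proposition~\ref{P:proj} then hold for $U=\hat E$ as well.

The domains \emph{not} cut by $v$ are $v^{qt}$, $v^{ql}$, and the $w^{ql}$ with $w\sim v$. In other words, they are the domains nested in $v^{qt}$ or $v^{ql}$. It follows that, for $V\in\{v^{qt},v^{ql}\}$, we have $V\propnest W$ or $V\pitchfork W$ exactly when $v$ cuts $W$. In that case we set
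\[\rho^V_W=\pi_W(v).\]
All of this is $\Gamma$--equivariant, and there are finitely many orbits of domains. The spaces $\C(U)$ are therefore uniformly hyperbolic.

\subsection{Final proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:full}]
We verify the axioms of Definition~\ref{D:HHS}.

\smallskip\noindent\textbf{Projections, relations and containers.}
The bounds on $\pi_U$ and $\rho^V_W$ are Proposition~\ref{P:proj}(1) and (2). Coarse surjectivity will follow from partial realization. The only domain orthogonal to $v^{qt}$ is $v^{ql}$, and the domains orthogonal to $v^{ql}$ are exactly those nested in $v^{qt}$. As $T_\alpha$ has no $3$--cycles, no two domains nested in $v^{qt}$ are orthogonal. Axioms (2) and (3) follow, and pairwise orthogonal families have at most two members.

\smallskip\noindent\textbf{Partial realization.}
For the domain $\hat E$ this is clear. Consider next a subfamily of $\{v^{qt},v^{ql}\}$, where $v$ has direction $\alpha$. Given a vertex $p\in v$ and a real number, Lemma~\ref{L:F}(2) provides a neighbor $\beta$ of $\alpha$ with $\lambda_v(p,\beta)$ within $M$ of that number. The marking $\mu=\{(p,\alpha),(p,\beta)\}$ has $\Pi_v(\mu)=\{(p,\beta)\}$, so it realizes the two given coordinates.

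For the family $\{v^{ql},w^{ql}\}$ with $w\sim v$, first choose a vertex $p\in\ell(v,w)$ with $\phi_w(p)$ close to the desired value of $\lambda_w$. Then choose $\beta$ as before. By Lemma~\ref{L:bridge}(1), $\mu$ realizes both coordinates.

In each case $\mu$ is near the spines involved, so Proposition~\ref{P:proj}(3) gives the conditions on the sets $\rho$.

\smallskip\noindent\textbf{Consistency.}
The second condition only concerns $w^{ql}\propnest v^{qt}$, where it is Proposition~\ref{P:proj}(4). For the first, let $V\pitchfork W$ be domains belonging to spines $v,w$ with directions $\alpha,\beta$. Then $w$ cuts $V$ and $v$ cuts $W$. We must bound $d_V(\mu,w)$ or $d_W(\mu,v)$. Let $\mu$ be a marking at $x$. Choose a flag $a\in\mu$ that is not a flag of $v$, and an entrance $(y,\gamma)\in\Pi_v(a)$. Thus $[x,y]\cap v=\{y\}$.

\emph{Case 1: $y\in w$.} Then $(y,\beta)\in\Pi_v(w)$ and $(y,\alpha)\in\Pi_w(v)$. If $\gamma=\beta$, then $d_V(\mu,w)$ is bounded. Otherwise $(y,\gamma)$ also lies in $\Pi_w(a)$. All four entrances have first coordinate $y$, so we are done if $V=v^{qt}$ or $W=w^{qt}$. If neither holds, we use \eqref{E:slope}:
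\[|s_\alpha(\gamma)-s_\alpha(\beta)|\cdot|s_\beta(\gamma)-s_\beta(\alpha)|=i(\alpha,\beta)^{-2}\le M^2.\]
One of the two factors is at most $M$, as required.

\emph{Case 2: a vertex $r\ne y$ of $[x,y]$ lies on $w$, or on a line $\ell(u,w)$ with $u\sim w$.} Then $r\notin v$, and $(y,\gamma)\in\Pi_v(r)$. Some marking at $r$ is near $w$, so $d_V(r,w)$ is bounded by Proposition~\ref{P:proj}(3). Hence $d_V(\mu,w)$ is bounded.

\emph{Case 3: neither holds.} Then Lemma~\ref{L:miss} applies to $w$ with $k=0$. It bounds $d_W(x,y)$, and hence $d_W(\mu,v)$.

\smallskip\noindent\textbf{Bounded geodesic image and large links.}
Both axioms are vacuous for $W=v^{ql}$.

Let $W=v^{qt}$, and let $\mu,\nu$ be markings at $x,y$. Take a geodesic of length $n$ from $p\in\pi_W(\mu)\subset F_v(x)$ to $p'\in\pi_W(\nu)\subset F_v(y)$, with lines $\ell_1,\dots,\ell_n$ as in Lemma~\ref{L:tree}. Suppose that $w\sim v$ and that $d_{w^{ql}}(\mu,\nu)$ exceeds a suitable constant. If $\ell(v,w)$ is neither $F_v(x)$ nor $F_v(y)$, then Lemma~\ref{L:bridge}(2), with $v$ and $w$ exchanged, shows that it shares at least four edges with $[p,p']$. So in every case
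\[\ell(v,w)\in\{F_v(x),\ell_1,\dots,\ell_n,F_v(y)\}.\]
There are thus at most $n+2$ such $w$. For each of them, the line $\ell(v,w)$ contains both $\rho^{w^{ql}}_W$ and a vertex of the geodesic. Lines have diameter $1$ in $\C(W)$, so both axioms follow.

Let $W=\hat E$. Bounded geodesic image is Proposition~\ref{P:proj}(5). For large links, take a geodesic $v_0,\dots,v_n$ from a spine of $\mu$ to a spine of $\nu$, and use the $2n+2$ domains $v_j^{qt},v_j^{ql}$. Let $U\in\{v^{qt},v^{ql}\}$ be nested in none of them, so that every $v_j$ cuts $U$. The vertices of the geodesic in $N_{R+1}(v)$ lie in a subpath of length at most $2R+2$. Apply Proposition~\ref{P:proj}(5) to the parts before and after this subpath, and Proposition~\ref{P:proj}(4) to the boundedly many remaining edges. This bounds $d_U(\mu,\nu)$.

\smallskip\noindent\textbf{Uniqueness.}
We begin with markings that share a spine.

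\smallskip
\emph{Claim. If $\mu,\mu'$ share the spine $v$, and $d_U(\mu,\mu')\le\kappa$ for all $U$ not cut by $v$, then $d_\M(\mu,\mu')$ is bounded in terms of $\kappa$.}
\smallskip

Write $\Pi_v(\mu)=\{(p,\beta)\}$ and $\Pi_v(\mu')=\{(p',\beta')\}$. The bound in $v^{qt}$ shows that $[p,p']$ is covered by at most $\kappa$ lines $\ell(v,w)$. By Lemma~\ref{L:bridge}(2), the bound in $w^{ql}$ limits the number of edges of $[p,p']$ on each of them. So the number of edges of $[p,p']$ is bounded in terms of $\kappa$, and hence so is $|\omega(p,p')|$. The bound in $v^{ql}$ now limits $|s_\alpha(\beta)-s_\alpha(\beta')|$. By Lemma~\ref{L:F}(2), each $\mu$ admits only finitely many $\mu'$. Since $\M/\Gamma$ is finite, the claim follows.

\smallskip
Now suppose that $d_U(\mu,\nu)\le\kappa$ for all $U\ne\hat E$, and let $v=v_0,\dots,v_n$ be a geodesic of $\hat E$ from a spine of $\mu$ to a spine of $\nu$. We bound $d_\M(\mu,\nu)$ in terms of $\kappa$ and $n$, by induction on $n$. This proves the axiom, and the case $n=0$ is the claim. For $n\ge1$, choose the geodesic from $v_0$ to $v_n$ with $v_1\sim v$ if that is possible.

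Let $U$ be a domain that is cut by $v_1$ but not by $v$. \emph{Then $U$ is cut by all of $v_1,\dots,v_n$.} Indeed, suppose that $v_j$ does not cut $U$, where $j\ge2$. As $d(v,v_j)=j$, this forces $j=2$ and $U=w^{ql}$ with $v\sim w\sim v_2$. Then $v,w,v_2,\dots,v_n$ is also a geodesic, so $v_1\sim v$ by our choice. Thus $v_1$ and $v_2$ have the same direction, and so $v_1\sim v_2$. Since $T_\alpha$ is a tree, $v_1=w$, which does not cut $U$. This is a contradiction.

Next we choose a marking $\mu'$ that has $v$ as a spine and is near $v_1$.
\begin{itemize}
\item If $v$ and $v_1$ are the spines of a marking, let $\mu'$ be that marking. In this case $v_1$ cuts every domain not cut by $v$.
\item If $v_1\sim v$, let $p'$ be the point of $\ell(v,v_1)$ nearest, in the tree $v$, to the cone point of $\mu$. As in partial realization, take $\mu'$ at $p'$ with $d_{v^{ql}}(\mu,\mu')$ bounded. By Lemma~\ref{L:bridge}(2), $d_{v_1^{ql}}(\mu,\mu')$ is bounded too. In this case $v^{ql}$ and $v_1^{ql}$ are the only domains cut by neither $v$ nor $v_1$.
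\end{itemize}
For every $U$ cut by $v_1$ but not by $v$, Proposition~\ref{P:proj}(3) and (4), applied along $v_1,\dots,v_n$, bound $d_U(\mu',\nu)$ in terms of $n$. Altogether, $d_U(\mu,\mu')$ is bounded in terms of $\kappa$ and $n$ for every $U$ not cut by $v$. By the claim, so is $d_\M(\mu,\mu')$.

By Proposition~\ref{P:proj}(3), $\mu'$ is close to a marking $\mu''$ having $v_1$ as a spine. By Proposition~\ref{P:proj}(1), all $d_U(\mu'',\nu)$ with $U\neq\hat E$ are bounded in terms of $\kappa$ and $n$. The inductive hypothesis applies to $\mu''$ and $\nu$, which completes the proof of uniqueness.

\smallskip
Thus $\Gamma$ is an HHG. Parts (2) and (3) of Theorem~\ref{T:full} hold by \S\ref{S:proj} and by construction. For part (1), let $u_1,\dots,u_k$ represent the orbits of spines, with stabilizers $\Upsilon_1,\dots,\Upsilon_k$. Each of the finitely many orbits of oriented edges of $\hat E$ has a representative $(u_i,gu_j)$. Choose a finite generating set $\mathcal A$ of $\Gamma$ containing these elements $g$. A path of length $n$ from $u_1$ to $hu_1$ expresses $h$ as a product of at most $2n+1$ elements of $\mathcal A\cup\Upsilon_1\cup\dots\cup\Upsilon_k$. Conversely, each of these elements moves $u_1$ a bounded distance. So the orbit map is a quasi-isometry from the coned-off Cayley graph to $\hat E$.
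\end{proof}

\end{document}
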